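\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\G{\mathcal G}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Wave equations of quintic growth]{Weakly damped wave equations in $\R^3$ with arbitrary nonlinearities of quintic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness, dissipativity and the existence of a smooth locally compact attractor for infinite-energy solutions of weakly damped wave equations and gradient systems in $\R^3$. The nonlinearity is only assumed to be dissipative and of at most quintic growth. It need not be a perturbation of $u^5$ or satisfy a Morawetz-type condition. The main step is an energy-to-Strichartz estimate for every non-negative potential of critical growth, which we obtain by unique continuation from spatial infinity.
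\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the damped wave equation
\begin{equation}\label{eq}
\Dt^2u+\gamma\Dt u+(1-\Delta)u+f(u)=g(t),\qquad \xi_u(0)=\xi_0,
\end{equation}
on $\R^3$. Here $\xi_u:=\{u,\Dt u\}$, the unknown $u$ takes values in $\R^N$, $N\ge1$, and $\gamma\ge0$ is a constant. The nonlinearity is a gradient of at most quintic growth,
\begin{equation}\label{growth}
f=\nabla F,\qquad |f(a)-f(b)|\le M(1+|a|+|b|)^4|a-b|.
\end{equation}
The data need not decay at infinity. They belong to the local or uniformly local version, $\E_{loc}$ or $\E_b$, of the energy space $\E=H^1\times L^2$; see Section \ref{s2}. The energy of a solution is controlled on finite time intervals if
\begin{equation}\label{below}
F(a)\ge-M(1+|a|^2),
\end{equation}
and the natural condition for its control as $t\to\infty$ is the stronger one
\begin{equation}\label{diss}
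\liminf_{|a|\to\infty}\frac{f(a)\cdot a}{|a|^2}>-1 .
\end{equation}

Below the quintic growth rate, conditions of this kind are all that is needed. Global solvability goes back to J\"orgens \cite{Jo} and Ginibre and Velo \cite{GV}. Attractors are studied in \cite{Fe,KSZ} and, for rough external forces, in \cite{LMS}.

At the quintic rate the energy may concentrate. The global existence theorems of Struwe \cite{St}, Grillakis \cite{Gr} and Shatah and Struwe \cite{SS} exclude this by the Morawetz--Pohozaev identity, which is useful only if the nonlinearity has a certain sign. Accordingly, the attractor theory of Kalantarov, Savostianov and Zelik \cite{KSZ} in bounded domains assumes that
\begin{equation}\label{mor}
f(u)u-4F(u)\ge-C,\qquad F(u)\ge\kappa u^6-C,\quad\kappa>0.
\end{equation}
For infinite-energy solutions one needs more than global existence, namely a bound for the Strichartz norm in terms of the energy. Bahouri and G\'erard \cite{BG} proved such a bound for $f(u)=u^5$; see also \cite{Tao1}. Savostianov and Zelik \cite{SZ} extended it to damped and forced equations with
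\begin{equation}\label{old}
N=1,\qquad f(u)=u^5+h(u),\qquad |h''(u)|\le C(1+|u|^q),\quad q<3.
\end{equation}
Under assumption \eqref{old}, Mei, Savostianov, Sun and Zelik \cite{MSSZ} established well-posedness in $\E_{loc}$, dissipativity in $\E_b$ and the existence of a smooth attractor.

We show that neither \eqref{mor} nor \eqref{old} is needed. A typical new example is
\[
f(u)=u^5\sin^2\log(1+u^2).
\]
It satisfies \eqref{growth} and \eqref{diss}, while $f(u)u-4F(u)$ is unbounded below. We are not aware of an earlier global existence theorem for such an equation, even with smooth compactly supported data.

\begin{theorem}\label{T1}
Let \eqref{growth} and \eqref{below} hold, $\xi_0\in\E_{loc}$ and $g\in L^1_{loc}(\R_+;L^2_{loc})$. Then \eqref{eq} has a unique global Shatah--Struwe solution. For all $t\ge0$ and $x_0\in\R^3$,
\begin{multline}\label{es}
\sup_{s\in[t,t+1]}\|\xi_u(s)\|_{\E(B^1_{x_0})}+\|u\|_{L^4(t,t+1;L^{12}(B^1_{x_0}))}\\
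\le Q\big(\|\xi_u(t)\|_{\E(B^3_{x_0})}+\|g\|_{L^1(t,t+1;L^2(B^3_{x_0}))}\big).
\end{multline}
\end{theorem}

Here and later $Q$ denotes a non-decreasing function depending only on $f$ and $\gamma$. The second result concerns dissipativity.

\begin{theorem}\label{T2}
Let $\gamma>0$, let \eqref{growth} and \eqref{diss} hold, and let $\xi_0\in\E_b$ and $g\in L^p_b(\R_+;L^2_b)$ with $p=2$. Then, for some $\beta=\beta(f,\gamma)>0$ and all $t\ge0$,
\begin{equation}\label{dis}
\|\xi_u(t)\|_{\E_b}+\|u\|_{L^4(t,t+1;L^{12}_b)}\le Q(\|\xi_0\|_{\E_b})e^{-\beta t}+Q(\|g\|_{L^p_b(\R_+;L^2_b)}).
\end{equation}
One may take $p=1$ if, in addition, for some $\delta>0$,
\begin{equation}\label{AR}
f(a)\cdot a+|a|^2\ge\delta(F(a)+|a|^2)-C.
\end{equation}
\end{theorem}

For autonomous $g$, problem \eqref{eq} therefore generates a dissipative semigroup $S(t)$ in $\E_b$. Its locally compact global attractor is a strictly invariant set which is bounded in $\E_b$, is compact in $\E_{loc}$, and attracts bounded subsets of $\E_b$ in the topology of $\E_{loc}$.

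\begin{theorem}\label{T3}
Let $\gamma>0$, let \eqref{growth} and \eqref{diss} hold, and let $g\in L^2_b$ be independent of $t$. Then $S(t)$ has a locally compact global attractor, and it is bounded in $\E^1_b=H^2_b\times H^1_b$. If $\xi_0\in\E^1_b$, then
\begin{equation}\label{dis1}
\|\xi_u(t)\|_{\E^1_b}\le Q(\|\xi_0\|_{\E^1_b})e^{-\beta t}+Q(\|g\|_{L^2_b}),\qquad t\ge0.
\end{equation}
\end{theorem}

Since \eqref{old} implies \eqref{growth}, \eqref{diss} and \eqref{AR}, these theorems contain the three main theorems of \cite{MSSZ}. The exponent $2$ in \eqref{below} and the constant $-1$ in \eqref{diss} cannot be improved. In the class of systems, an example of Tao \cite{Tao2} shows that the quintic rate is also the limit of global regularity; see Remark \ref{sharp}.

All three results rest on the following theorem for the model equation
\begin{equation}\label{mod}
\Box u+f(u)=0,\qquad \Box:=\Dt^2-\Delta .
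\end{equation}
For fixed $M$ and $N$, let $\F$ be the set of all $f=\nabla F$ such that
\begin{equation}\label{class}
F\ge0,\qquad F(0)=0,\qquad |f(a)-f(b)|\le M(|a|+|b|)^4|a-b|.
\end{equation}

\begin{theorem}\label{T4}
Let $f\in\F$ and $\xi_u(0)\in\dot H^1\times L^2$. Then the solution of \eqref{mod} is global, and $\|u\|_{L^5(\R;L^{10})}$ is bounded by a constant depending only on $M$, $N$ and an upper bound for the energy.
\end{theorem}

The proof follows the concentration-compactness scheme of Kenig and Merle \cite{KM}, applied to solutions and nonlinearities together. If the theorem fails, there is a solution whose orbit is precompact modulo scalings and translations. Such solutions are usually excluded by virial identities, which have no sign in our setting. We show instead that one of them must be a travelling wave. For the focusing pure power equation, Duyckaerts, Kenig and Merle \cite{DKM} obtained a conclusion of this type by modulation, under a nondegeneracy assumption.

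Our argument looks at the differences $u(\cdot+\zeta)-u$, $\zeta\in\R^{4}$, outside a light cone. Each difference either vanishes or has a non-zero homogeneous leading term at infinity. The leading terms are additive in $\zeta$, yet they stay bounded when $\zeta$ follows the centre of the solution. This forces a translation symmetry.

Unique continuation from infinity for non-radiating waves, including Carleman estimates outside a light cone, is due to Alexakis, Schlue and Shao \cite{ASS,AS}. Lei, Ren and Yang \cite{LRY} applied unique continuation to compactly supported solutions of the pure power equation, and our Proposition \ref{P-glob} is in the same spirit. Deriving Carleman estimates from spectral gaps, as we do, is a familiar device for elliptic equations \cite{JK}.

Section \ref{s2} contains notation and standard estimates, and Section \ref{s3} the linear theory outside the light cone. The compact solution is constructed in Section \ref{s4} and excluded in Section \ref{s5}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s6}, and Theorem \ref{T3} in Section \ref{s7}.

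\section{Function spaces and basic estimates}\label{s2}

We first recall the spaces, following \cite{MSSZ}. Let $B^R_{x_0}$ be the ball of radius $R$ centred at $x_0$. We put
\[
\|u\|_{L^q_b}=\sup_{x_0}\|u\|_{L^q(B^1_{x_0})},\qquad
\|u\|_{L^p(I;L^q_b)}=\sup_{x_0}\|u\|_{L^p(I;L^q(B^1_{x_0}))},
\]
and define $H^k_b$ and $\E_b$ in the same way. The norm of $L^p_b(\R_+;L^q_b)$ is the supremum of the second expression over unit intervals $I$. For the weights $\phi_{x_0}(x)=e^{-\eb\sqrt{1+|x-x_0|^2}}$, $\eb>0$, we have $|\nabla\phi_{x_0}|\le\eb\phi_{x_0}$ and $\sup_{x_0}\|\phi_{x_0}u\|_{L^2}\sim\|u\|_{L^2_b}$. We also write $\HH=\dot H^1\times L^2$ and $X(I)=L^5(I;L^{10}(\R^3))$.

\begin{Def}
A Shatah--Struwe solution of \eqref{eq} is a distributional solution such that $\xi_u$ is continuous with values in $\E_{loc}$ and $u\in L^4_{loc}([0,\infty);L^{12}_{loc})$.
\end{Def}

We use the interpolation inequality
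\begin{equation}\label{int}
\|v\|^5_{L^5L^{10}}\le\|v\|^4_{L^4L^{12}}\|v\|_{L^\infty L^6}
\end{equation}
and the Strichartz estimate \cite{So}: for $t_0\in I$,
\begin{equation}\label{str}
\|\xi_v\|_{L^\infty(I;\HH)}+\|v\|_{L^4(I;L^{12})}+\|v\|_{X(I)}\le C\big(\|\xi_v(t_0)\|_{\HH}+\|\Box v\|_{L^1(I;L^2)}\big).
\end{equation}
Let $\LL=\Dt^2+\gamma\Dt+1-\Delta$ and
\[
[w]_t=\sup_{s\in[t,t+1]}\|\xi_w(s)\|_{\E_b}+\|w\|_{L^5(t,t+1;L^{10}_b)}.
\]
If $\gamma>0$, the weighted linear estimate of \cite[Section 3]{MSSZ} gives, after taking the supremum in $x_0$, a constant $\beta>0$ such that for $m=0,1,\dots$
\begin{equation}\label{lin}
[w]_{t+m}\le Ce^{-\beta m}\|\xi_w(t)\|_{\E_b}+C\sum_{i=0}^me^{-\beta(m-i)}\|\LL w\|_{L^1(t+i,t+i+1;L^2_b)}.
\end{equation}

We turn to equation \eqref{mod}. With the topology of locally uniform convergence, $\F$ is compact. For $f\in\F$ we have $f(0)=0$, $|f(a)|\le M|a|^5$ and
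\begin{equation}\label{BL}
\begin{aligned}
|f(a+b)-f(a)-f(b)|&\le C\min\{|a|,|b|\}(|a|+|b|)^4,\\
|F(a+b)-F(a)-F(b)|&\le C\min\{|a|,|b|\}(|a|+|b|)^5.
\end{aligned}
\end{equation}
A solution on an interval $I$ is understood to satisfy $\xi_u\in C(I,\HH)$ and $u\in X(J)$ for compact $J\subset I$. Its energy density $e=\frac12|\nabla_{t,x}u|^2+F(u)$ obeys
\begin{equation}\label{loc}
\Dt e=\operatorname{div}(\Dt u\cdot\nabla u)
\end{equation}
in distributions, and the energy $E_f(\xi_u)=\int e\,dx\ge\frac12\|\xi_u\|^2_\HH$ is conserved. The transformations
\begin{equation}\label{sym}
u\mapsto\lambda^{1/2}u(t_0+\lambda t,x_0+\lambda x),\qquad f\mapsto\lambda^{5/2}f(\lambda^{-1/2}\cdot)
\end{equation}
preserve the equation, the class $\F$, the energy and the $X$-norm. Those with $t_0=0$ will be called rescalings.

\begin{lemma}\label{L-loc}
The following assertions hold with constants uniform in $f\in\F$.

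{\rm1.} Each $\xi\in\HH$ generates a unique maximal solution of \eqref{mod} on an interval $(T_-,T_+)\ni0$, and the speed of propagation is at most one. If $T_+<\infty$, then $\|u\|_{X(0,T_+)}=\infty$, and similarly for $T_-$. For small $\xi$ the solution is global and $\|u\|_{X(\R)}\le C\|\xi\|_\HH$.

{\rm2.} Let $\Box v+f(v)=H_1$ on $J\ni0$ and $\|v\|_{X(J)}\le A$. If
\[
\eb:=\|\xi-\xi_v(0)\|_\HH+\|H-H_1\|_{L^1(J;L^2)}\le\eb_A,
\]
then the solution of $\Box u+f(u)=H$, $\xi_u(0)=\xi$, exists on $J$, and
\[
\|u-v\|_{X(J)}+\|\xi_u-\xi_v\|_{L^\infty(J;\HH)}\le C_A\eb.
\]

{\rm3.} Let $(\xi_n,f_n)\to(\xi,f)$ in $\HH\times\F$, and let the solution $u$ generated by $(\xi,f)$ belong to $X(J)$. Then the solutions $u_n$ exist on $J$ for large $n$ and converge to $u$ in the two norms above.
\end{lemma}

The first two assertions are the usual local theory \cite{KM,So}. They follow from \eqref{str} and
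\[
\|f(u)-f(v)\|_{L^1L^2}\le M(\|u\|_X+\|v\|_X)^4\|u-v\|_X,
\]
after splitting $J$ into intervals on which $\|v\|_X$ is small. The third follows from the second, since $f_n(u)\to f(u)$ in $L^1(J;L^2)$ by dominated convergence.

For $z=(t,x)$ we denote by $u_z(y)=u(t-|y|,x+y)$ the trace of $u$ on the backward light cone, with $u_z(y)=0$ if $t-|y|\le T_-$. Pointwise statements involving $u_z$ hold for almost every $z$. The next lemma is the classical flux bound.

\begin{lemma}\label{L-flux}
A solution of \eqref{mod} with $f\in\F$ and energy $E$ satisfies
\[
\|u_z\|_{L^6}^2\le CE,\qquad \int|u_z(y)|^4\frac{dy}{|y|}\le CE^2.
\]
\end{lemma}
\begin{proof}
Let $\tau(y)=\min\{|y|,L\}$, where $L<t-T_-$, and $v(y)=u(t-\tau(y),x+y)$. By \eqref{loc}, for almost every $t$ the flux through the graph of $t-\tau$ equals $E$. Since $F\ge0$ and $|\nabla\tau|\le1$, this gives
\[
E=\int\big(e-\Dt u\cdot(\nabla\tau\cdot\nabla)u\big)(t-\tau(y),x+y)\,dy\ge\tfrac12\|\nabla v\|_{L^2}^2 .
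\]
Apply the Sobolev and Hardy inequalities to $v\in\dot H^1$, note that $\int|v|^4/|y|\le\|v\|_{L^6}^3\|v/|y|\|_{L^2}$, and let $L\to t-T_-$.
\end{proof}

\section{Linear wave equation outside the light cone}\label{s3}

This section describes the behaviour at infinity of waves in the region
\[
\Omega=\{(t,x):|x|>|t|\}.
\]
We put $\rho=(|x|^2-t^2)^{1/2}$ and $\|w\|_k=\|\rho^{k-1}w\|_{L^2(\Omega)}$, and we denote by $P_n$ the projection onto spherical harmonics of degree $n$ in $x$. For $j=1,2,\dots$ we set
\[
W_j[w](z)=\lim_{R\to\infty}R^{j+1}w(Rz)
\]
whenever this limit exists in $L^2_{loc}(\Omega)$. The limit is homogeneous of degree $-j-1$. On such functions we use the norm $|W|_*=\|W\|_{L^2(\{1<\rho<2\})}$.

\begin{lemma}\label{L-Car}
Let $k=j-\frac12$ and $w\in L^2_{loc}(\Omega)$. Suppose that $\|\Box w\|_{k+2}<\infty$ and that $\|P_nw\|_k<\infty$ for every $n$. Then
\begin{equation}\label{car}
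\|w\|_k\le\frac2k\|\Box w\|_{k+2}.
\end{equation}
If also $\|\Box w\|_{k+3}<\infty$, then $W_j[w]$ exists and
\begin{equation}\label{exp}
|W_j[w]|_*+\|w-W_j[w]\|_{k+1}\le C_j\big(\|\Box w\|_{k+2}+\|\Box w\|_{k+3}\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $x=r\theta$ with $\theta\in S^2$, and $r=e^\sigma\cosh\eta$, $t=e^\sigma\sinh\eta$, so that $\rho=e^\sigma$. Put $\psi=rw$ and $h=-\rho^2r\Box w$. In $L^2(d\sigma\,d\eta\,d\theta)$ we have $\|e^{k\sigma}\psi\|=\|w\|_k$ and $\|e^{k\sigma}h\|=\|\Box w\|_{k+2}$. By orthogonality it is enough to treat $w=P_nw$, with constants independent of $n$. Since $\Dt^2-\partial_r^2=\rho^{-2}(\partial_\eta^2-\partial_\sigma^2)$, we then have
\[
\partial_\sigma^2\psi+A\psi=h,\qquad A=-\partial_\eta^2-\frac{n(n+1)}{\cosh^2\eta}.
\]
This is the P\"oschl--Teller operator. It is self-adjoint in $L^2(\R)$ with domain $H^2(\R)$, and its spectrum is $[0,\infty)\cup\{-1,-4,\dots,-n^2\}$; see \cite[\S23]{LL}.

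Let $\operatorname{Re}s=\kappa\in\{\frac12,\frac32,\dots\}$. For real $\mu$ and integer $m\ge1$,
\[
|s^2+\mu^2|=|s+i\mu||s-i\mu|\ge\kappa^2,\qquad |s^2-m^2|=|s-m||s+m|\ge\kappa/2.
\]
Hence $\|(s^2+A)^{-1}\|\le2/\kappa$. Put $\hat h(s)=\int e^{s\sigma}h\,d\sigma$. By Plancherel's theorem, the operator
\[
R_\kappa h=\frac1{2\pi i}\int_{\operatorname{Re}s=\kappa}e^{-s\sigma}(s^2+A)^{-1}\hat h(s)\,ds
\]
satisfies $\|e^{\kappa\sigma}R_\kappa h\|\le\frac2\kappa\|e^{\kappa\sigma}h\|$. As $e^{k\sigma}\psi\in L^2$, we may transform the equation on the line $\operatorname{Re}s=k$. This gives $\psi=R_kh$ and proves \eqref{car}.

In the strip $k\le\operatorname{Re}s\le k+1$ the resolvent is bounded for $|\operatorname{Im}s|\ge1$, and its only possible singularity is a simple pole at $s=j$. Let $\Pi$ be the orthogonal projection onto $\ker(A+j^2)$. Shifting the contour, first for $h$ smooth and compactly supported in $\sigma$ and then by density, we get
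\[
R_kh=ce^{-j\sigma}+R_{k+1}h,\qquad c=-\frac1{2j}\Pi\hat h(j),
\]
where $\|c\|\le\|e^{k\sigma}h\|+\|e^{(k+1)\sigma}h\|$. Thus \eqref{exp} holds with $W=ce^{-j\sigma}/r$ in place of $W_j[w]$. Finally, $W$ is homogeneous of degree $-j-1$, so
\[
\|R^{j+1}w(R\,\cdot)-W\|_{k+1}=R^{-1/2}\|w-W\|_{k+1}\to0 .\qedhere
\]
\end{proof}

\begin{cor}\label{C-UC}
Let $w\in L^2_{loc}(\Omega)$ satisfy
\begin{equation}\label{hyp}
|\Box w|\le C(1+\rho)^{-3}|w|,\qquad \|\Box w\|_{5/2}<\infty,\qquad \|P_nw\|_{1/2}<\infty\ \text{ for all }n.
\end{equation}
Then $W_1[w]$ exists, and $W_j[w]$ exists whenever $W_1[w]=\dots=W_{j-1}[w]=0$. If all $W_j[w]$ vanish, then $w=0$ in $\Omega$.
\end{cor}
\begin{proof}
By \eqref{car}, $\|w\|_{1/2}<\infty$. Moreover, $\|\Box w\|_{k+2}+\|\Box w\|_{k+3}\le C\|w\|_k$ with $C$ independent of $k$. So if $\|w\|_{j-1/2}<\infty$, then $W_j[w]$ exists, and if it vanishes, then $\|w\|_{j+1/2}<\infty$ by \eqref{exp}. If this continues indefinitely, \eqref{car} gives $\|w\|_k\le\frac{2C}k\|w\|_k<\infty$ for arbitrarily large $k$. Hence $w=0$.
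\end{proof}

\section{Critical solutions: compactness and pointwise bounds}\label{s4}

In this section and the next we suppose that Theorem \ref{T4} is false. Let $\Lambda(E)$ be the supremum of $\|u\|_{X(T_-,T_+)}$ over all $f\in\F$ and all maximal solutions of energy at most $E$. By Lemma \ref{L-loc}, our supposition means that
\[
0<E_c:=\sup\{E:\Lambda(E)<\infty\}<\infty.
\]

\begin{lemma}\label{L-PS}
Let $u_n$ be maximal solutions on $I_n\ni0$ with nonlinearities $f_n\in\F$. Suppose that $\limsup E_{f_n}(\xi_{u_n})\le E_c$ and $\|u_n\|_{X(I_n\cap\R_\pm)}\to\infty$ for both signs. Then, after rescalings, a subsequence of $(\xi_{u_n}(0),f_n)$ converges in $\HH\times\F$.
\end{lemma}
\begin{proof}
We pass to subsequences without comment.

{\it Step 1.} Assume first that $\|u_n(0)\|_{L^6}\ge c>0$. In this step we use only that $\|u_n\|_{X(I_n)}\to\infty$. A bounded sequence in $\dot H^1$ which does not tend to zero in $L^6$ has a non-zero weak limit point after suitable rescalings \cite{Ge}. So we may assume that $\xi_{u_n}(0)\rightharpoonup\xi\ne0$, that $u_n(0)$ converges almost everywhere, and that $f_n\to f$. Put $r_n=\xi_{u_n}(0)-\xi$. By \eqref{BL} and dominated convergence,
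\[
E_{f_n}(\xi_{u_n})=E_f(\xi)+E_{f_n}(r_n)+o(1).
\]
If $r_n\not\to0$, both terms on the right stay below some $E<E_c$. The solutions $U$ and $v_n$ generated by $(\xi,f)$ and $(r_n,f_n)$ are then global, with $X$-norms at most $\Lambda(E)$.

Any weak limit of $v_n$ belongs to $X(\R)$ and solves \eqref{mod} with zero data, so it vanishes. By Rellich's theorem we may assume that $v_n\to0$ almost everywhere. Then $\min\{|U|,|v_n|\}\to0$ in $X(\R)$, and \eqref{BL} shows that
\[
\Box(U+v_n)+f_n(U+v_n)=f_n(U+v_n)-f(U)-f_n(v_n)\to0\quad\text{in }L^1(\R;L^2).
\]
By Lemma \ref{L-loc}, the $X$-norms of $u_n$ are bounded, a contradiction. Thus $r_n\to0$.

{\it Step 2.} In general, choose $s_n>0$ with $\|u_n\|_{X(0,s_n)}=1$. By \eqref{str} and \eqref{int}, there are $t_n\in[0,s_n]$ with $\|u_n(t_n)\|_{L^6}\ge c$. Move $t_n$ to the origin and rescale as in Step 1. Then $(\xi_{u_n}(0),f_n)\to(\xi,f)$, and the former time origin becomes $-\tau_n\le0$, where $\|u_n\|_{X(-\tau_n,0)}\le1$ and $\tau_n\to\tau\in[0,\infty]$.

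Let $U$ be the solution generated by $(\xi,f)$, with maximal interval $(T_-,T_+)$. If $-\tau\le T_-$, Lemma \ref{L-loc} gives first $\|U\|_{X(T_-,0)}\le1$, then $T_-=-\infty$, and then a uniform bound for $\|u_n\|_{X(-\infty,0)}$. This contradicts the hypothesis. Hence $-\tau>T_-$ and $\xi_{u_n}(-\tau_n)\to\xi_U(-\tau)$, as required.
\end{proof}

We call a pair $(\xi,f)$, and the solution it generates, \emph{critical} if $E_f(\xi)\le E_c$ and the $X$-norms on $(T_-,0)$ and $(0,T_+)$ are both infinite. By Lemma \ref{L-loc}, critical pairs form a closed set. This set is not empty. Indeed, take solutions with energies at most $E_c+1/n$ and $X$-norms at least $2n$, place the time origin so that both one-sided norms are at least $n$, and apply Lemmas \ref{L-PS} and \ref{L-loc}.

For $\xi\ne0$ define the scale $\lambda(\xi)>0$ by $\|e^{\lambda^2\Delta}\xi\|_\HH=\frac12\|\xi\|_\HH$. It depends continuously on $\xi$. A centre of $\xi=\{u_0,u_1\}$ is a point $y$ which maximizes the integral of $|\nabla u_0|^2+|u_1|^2$ over $B^{\lambda(\xi)}_y$. Along a sequence converging in $\HH\setminus\{0\}$, the scales converge and the centres are bounded. By Lemma \ref{L-PS}, the set $\mathcal C$ of critical pairs with scale $1$ and centre $0$ is therefore compact.

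Let $u$ be a critical solution on $I=(T_-,T_+)$. Denote by $\lambda(t)$ and $x(t)$ the scale and a centre of $\xi_u(t)$, and put
\[
\mu_t(B)=\int_B\big(|\nabla_{t,x}u(t)|^2+|u(t)|^6\big)dx.
\]
Since $\mathcal C$ is compact, for each $\eb>0$ there are $R_\eb,\delta_\eb>0$, independent of $t$, such that
\begin{equation}\label{tight}
\big|B\cap B^{R_\eb\lambda(t)}_{x(t)}\big|\le\delta_\eb\lambda(t)^3\quad\Longrightarrow\quad\mu_t(B)\le\eb .
\end{equation}

\begin{lemma}\label{L-speed}
We have $\lambda(t)\le C\dist(t,\partial I)$ and, for some $\nu<1$,
\begin{equation}\label{speed}
|x(t)-x(s)|\le\nu|t-s|+C(\lambda(t)+\lambda(s)),\qquad t,s\in I.
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds because all solutions starting in $\mathcal C$ exist on a common interval $[-c,c]$.

For $\xi=\{u_0,u_1\}\ne0$ and $\omega\in S^2$ we have $\int|u_1||\partial_\omega u_0|<\frac12\|\xi\|_\HH^2$. Indeed, equality would force $|u_1|=|\partial_\omega u_0|=|\nabla u_0|$, so $u_0$ would depend only on $\omega\cdot x$ and $\xi$ would vanish. By compactness, $\int|\Dt u||\partial_\omega u|\le\nu_0E$, where $E$ is the energy of $u$ and $\nu_0<1$ is independent of $t$ and $\omega$.

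Write $x(t)-x(s)=L\omega$ with $L\ge0$, and put
\[
m(\tau)=\int\min\{L,(\omega\cdot(x-x(s)))_+\}\,e(\tau,x)\,dx.
\]
By \eqref{loc}, $|m'|\le\nu_0E$. By \eqref{tight}, for each $\eb>0$ there is $R$ such that
\[
m(s)\le E(R\lambda(s)+\eb L),\qquad m(t)\ge E(1-\eb)(L-R\lambda(t)).
\]
Thus $(1-2\eb)L\le\nu_0|t-s|+R(\lambda(t)+\lambda(s))$, and it remains to fix $\eb$ small.
\end{proof}

The pointwise bounds combine the Duhamel formula without a linear part, which is standard for minimal solutions \cite{TVZ}, with Rauch's use of the flux in the Kirchhoff formula \cite{Ra}.

\begin{lemma}\label{L-point}
Let $u$ be critical. Suppose that either $T_->-\infty$, or $I=\R$ and $\lambda$ is bounded. Then
\begin{equation}\label{ret}
|u(z)|\le C\int_{\R^3}|u_z(y)|^5\frac{dy}{|y|}.
\end{equation}
Moreover, there is $\eb_1>0$ with the following property. If $t_0\in I$, $t_0-L>T_-$ and $\mu_{t_0}(B^{4L}_{x_0})\le\eb\le\eb_1$, then in the cylinder
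\[
\{t\in I,\ |t-t_0|<L/2,\ |x-x_0|<L/2\}
\]
we have $|u|\le CL^{-1/2}$, and $u$ coincides there with a global solution of energy at most $C\eb^{1/3}$. In particular, $u$ is locally bounded on $I\times\R^3$.
\end{lemma}
\begin{proof}
Let $u^s$ be the free wave with data $\xi_u(s)$ at time $s$. By Kirchhoff's formula, $|u-u^s|$ is bounded by the right-hand side of \eqref{ret} for $t>s$. So it suffices to check that $u^s(t)\rightharpoonup0$ in $L^6$ as $s\to T_-$. If $T_-$ is finite, then $\lambda(s)\to0$ and hence $\xi_u(s)\rightharpoonup0$. In the other case $(t-s)/\lambda(s)\to\infty$, and the $L^6$-norms of free waves tend to zero at infinite time, uniformly on compact sets of data.

For the second assertion, scale so that $L=1$ and $(t_0,x_0)=0$. Cutting off the data between $B^3_0$ and $B^4_0$, we get a global solution $\tilde u$ of energy at most $C\eb^{1/3}$. It coincides with $u$ in
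\[
\mathcal D=\{t\in I,\ |t|<1,\ |x|<1-t\}.
\]
For functions $w$ on $\mathcal D$ define
\[
Tw(z)=\int_{|y|<(1+t)/2}|\tilde u_z(y)|^4\,w(t-|y|,x+y)\frac{dy}{|y|},\qquad z\in\mathcal D,
\]
and let $\varphi=(1+t)^{-1/2}$. By Lemma \ref{L-flux} and H\"older's inequality, the part of the integral \eqref{ret} over $|y|>(1+t)/2$ is at most $C\varphi$. Hence
\[
|u|\le C_1\varphi+C_1T|u|\quad\text{in }\mathcal D.
\]
If $\eb_1$ is small, Lemma \ref{L-flux} applied to $\tilde u$ gives $C_1T\varphi\le\varphi/2$. Also, by \eqref{str} and the positivity of the retarded fundamental solution, $C_1T$ is a contraction in the $L^5L^{10}$-norm on $\mathcal D$. Iterating, we obtain $|u|\le2C_1\varphi+(C_1T)^m|u|$, and the last term tends to zero in that norm. Thus $|u|\le2C_1\varphi$.
\end{proof}

\section{Rigidity of critical solutions}\label{s5}

We now exclude critical solutions by means of Corollary \ref{C-UC}. Its last hypothesis will be checked as follows. For a solution $U$ and a smooth function $Y$ on $S^2$, put $\Psi(t,r)=r\int_{S^2}U(t,r\theta)Y(\theta)\,d\theta$. Then
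\begin{equation}\label{1D}
(\Dt^2-\partial_r^2)\Psi=H:=\frac1r\int_{S^2}U\,\Delta_{S^2}Y\,d\theta-r\int_{S^2}f(U)Y\,d\theta .
\end{equation}
Suppose that $H$ is integrable along a family of rays $(t\pm s,r+s)$, $s\ge0$. Suppose also that the integral of $|\nabla_{t,x}U|^2+|U|^2/|x|^2$ over the spatial region swept by these rays tends to zero as $s\to\infty$. Integrating along the rays, we get for almost all of them
\begin{equation}\label{ray}
(\Dt\mp\partial_r)\Psi(t,r)=\mp\int_0^\infty H(t\pm s,r+s)\,ds .
\end{equation}

\begin{prop}\label{P-glob}
Every critical solution is global.
\end{prop}
\begin{proof}
Otherwise, reversing and shifting time, we may assume that $T_-=0$. By Lemma \ref{L-speed}, $\lambda(t)\to0$ and $x(t)$ converges as $t\to0$. We take its limit to be $0$, so that
\begin{equation}\label{cone}
|x(t)|\le\nu t+C\lambda(t).
\end{equation}
By \eqref{tight}, the energy outside any fixed ball $B^\delta_0$ tends to zero as $t\to0$. Since $F\ge0$, identity \eqref{loc} implies that $u=0$ for $|x|>t$. We extend $u$ by zero to $t\notin I$.

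{\it Case 1: $T_+<\infty$.} In the same way $x(t)\to x_+$ as $t\to T_+$, with $|x_+|\le\nu T_+$, and $u=0$ for $|x-x_+|>T_+-t$. Put $z_0=\frac12(T_+,x_+)$ and $w=u(z_0+\cdot)$. The two tips of the resulting double cone lie outside $z_0+\overline\Omega$. Hence, in $\Omega$, the function $w$ solves \eqref{mod}, is bounded and has bounded support. Corollary \ref{C-UC} gives $w=0$ in $\Omega$. So $\xi_u(T_+/2)=0$, which is absurd.

{\it Case 2: $T_+=\infty$.} Put $w=u((1,0)+\cdot)$. Apart from a bounded set on which $u$ is bounded, the support of $u$ in $(1,0)+\Omega$ lies in the strip $\Sigma=\{t-1<|x|\le t\}$. Denote its time sections by $\Sigma_t$. By \eqref{cone},
\[
|x-x(t)|+\lambda(t)\ge ct\qquad\text{for }x\in\Sigma_t\text{ and large }t.
\]
We apply \eqref{tight}, distinguishing whether or not $\lambda(t)/t$ is small. It shows that $\mu_t(B^{4c't}_x)\le\eb_1$ for such $(t,x)$ and a small fixed $c'>0$, and also that $\mu_t(\Sigma_t)\to0$. Lemma \ref{L-point} then gives
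\[
|u|\le Ct^{-1/2}\quad\text{in }\Sigma\text{ for large }t.
\]
The function $\rho$ associated with the vertex $(1,0)$ satisfies $\rho^2\sim t(r-t+1)\le t$ there. Therefore $|\Box w|\le C(1+\rho)^{-4}|w|$, and
\[
\|\Box w\|_{5/2}^2\le C+C\int_1^\infty t^{3/2}\,t^{-5}\,t^2\,dt<\infty .
\]
Next use \eqref{1D} with $U=u$. In $\Sigma$ we have $H=O(t^{-3/2})$, and \eqref{ray} gives $(\Dt-\partial_r)\Psi=O(t^{-1/2})$. Integrating this across the strip from $r=t$, where $\Psi=0$, we find $\Psi=O(t^{-1/2})$. Hence
\[
\|P_nw\|_{1/2}^2\le C_n+C_n\int_1^\infty t^{-1}\int_0^1(ts)^{-1/2}\,ds\,dt<\infty .
\]
Thus \eqref{hyp} holds. On each compact subset of $\Omega$, the function $w(R\,\cdot)$ vanishes for large $R$, so all $W_j[w]$ are zero. By Corollary \ref{C-UC}, $\xi_u(1)=0$, which is again absurd.
\end{proof}

\begin{lemma}\label{L-bdd}
There is a critical solution with $\sup_{t\in\R}\lambda(t)<\infty$.
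\end{lemma}
\begin{proof}
By Proposition \ref{P-glob} and Lemma \ref{L-loc}, the scale at time $t$ is a positive continuous function on $\mathcal C\times\R$. Suppose that it is unbounded on every orbit. By compactness there is $T$ such that every solution starting in $\mathcal C$ has $\lambda(t)>2$ for some $|t|\le T$. For a given critical solution we can then choose times $t_m$ with
\[
\lambda(t_{m+1})>2\lambda(t_m),\qquad |t_{m+1}-t_m|\le T\lambda(t_m).
\]
These satisfy $|t_m-t_0|\le T\lambda(t_m)$. Rescaling at time $t_m$, we get an element of $\mathcal C$ whose scale is at most $2^{-m}$ somewhere on $[-T,T]$. For large $m$ this contradicts the compactness of $\mathcal C\times[-T,T]$.
\end{proof}

Fix such a solution $u$. By \eqref{speed}, piecewise linear interpolation with a long step changes $x(t)$ by a bounded amount and makes it Lipschitz with a constant less than one. We keep the notation $x(t)$ and $\nu<1$, and translate so that $x(0)=0$. Put
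\[
\Gamma=\{(t,x(t)):t\in\R\},\qquad d(t,x)=|x-x(t)|.
\]
By \eqref{tight}, $\mu_t(\{d>R\})\to0$ as $R\to\infty$, uniformly in $t$.

\begin{lemma}\label{L-dec}
There is $R_0$ such that $|u|\le C/d$ wherever $d\ge R_0$.
\end{lemma}
\begin{proof}
Let $m(D)$ be the essential supremum of $|u|$ over $\{D\le d<2D\}$. Lemma \ref{L-point} with $L=D/8$ gives $m(D)\le CD^{-1/2}$ for large $D$.

For $z=(t,x)$, the map $y\mapsto p=x+y-x(t-|y|)$ differs from the identity by a $\nu$-Lipschitz map. It is therefore a bi-Lipschitz homeomorphism of $\R^3$, and $|p|$ is the value of $d$ at the corresponding point of the cone. Put $V(p)=|u_z(y)|$ and $p_0=x-x(t)$. Then \eqref{ret} and Lemma \ref{L-flux} give
\begin{equation}\label{ell}
|u(z)|\le C\int\frac{V(p)^5}{|p-p_0|}\,dp,\qquad\|V\|_{L^6}\le C.
\end{equation}
The part of the cone corresponding to the shell $A_{D'}=\{D'\le|p|<2D'\}$ has diameter $O(D')$. It is covered by a bounded number of the cylinders of Lemma \ref{L-point} with $L=D'/8$. Apply Lemma \ref{L-flux} to the associated small solutions. We find that, given $\eb>0$, we have $\|V\|_{L^6(A_{D'})}\le\eb$ for all $D'\ge R_0(\eb)$, uniformly in $z$.

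Now let $D\le|p_0|<2D$ with $D\ge2R_0$. The ball $|p|<R_0$ contributes at most $C_{R_0}/D$ to \eqref{ell}. The shell $A_{D'}$ contributes at most
\[
C\|V\|^2_{L^6(A_{D'})}\,m(D')^3\,\big\||p-p_0|^{-1}\big\|_{L^{3/2}(A_{D'})}\le C\eb^2m(D')\min\{1,D'/D\}.
\]
Thus, for $D$ and $D'$ ranging over $R_0,2R_0,4R_0,\dots$,
\[
m(D)\le\frac{C_{R_0}}D+Km(D),\qquad Km(D):=C\eb^2\sum_{D'}\min\{1,D'/D\}\,m(D').
\]
For $D=R_0$ this holds after enlarging $C_{R_0}$. Fix $\eb$ so small that $K(D^{-a})\le\frac12D^{-a}$ for $a=\frac12$ and $a=\frac34$. Iterating from the bound $m(D)\le CD^{-1/2}$ gives $m(D)\le CD^{-3/4}$. Hence $V^5\le C|p|^{-15/4}$ for $|p|\ge R_0$, and \eqref{ell} yields the assertion.
\end{proof}

For $\zeta\in\R^4$ put $w_\zeta=u(\cdot+\zeta)-u$.

\begin{lemma}\label{L-W}
Every $w_\zeta$ satisfies \eqref{hyp}. If $\dist(\zeta,\Gamma)\le D$ and $W_i[w_\zeta]=0$ for all $i<j$, then
\begin{equation}\label{Wb}
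|W_j[w_\zeta]|_*\le C(j,D).
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1.} If $\dist(\zeta,\Gamma)\le D$ and $z=(t,x)\in\Omega$, then $d(z+\zeta)\ge(1-\nu)|x|-2D$. By Lemma \ref{L-dec}, there is $R_1=R_1(D)\ge1$ such that
\begin{equation}\label{far}
|u(z)|+|u(z+\zeta)|\le C_D|x|^{-1},\qquad z\in\Omega,\ |x|\ge R_1 .
\end{equation}
Since $u$ is locally bounded, it follows that in $\Omega$
\[
|\Box w_\zeta|\le C_\zeta(1+|x|)^{-4}|w_\zeta|\le C_\zeta(1+|x|)^{-5}.
\]
This gives the first two conditions in \eqref{hyp}.

{\it Step 2.} Fix $\zeta$ and let $U=u(\cdot+s\zeta)$ with $0\le s\le1$. Estimate \eqref{far} holds for $U$ with $D=|\zeta|$, and
\[
\int_{|x|>|t|}\big(|\nabla_{t,x}U|^2+|U|^2/|x|^2\big)dx\to0\quad\text{as }|t|\to\infty.
\]
So $H=O(r^{-2})$ in \eqref{1D}, and \eqref{ray} with both signs gives $\nabla_{t,r}\Psi=O(r^{-1})$ for $r>\max\{|t|,R_1\}$. It follows that the integrals of $\Dt U$ and $\partial_rU$ against any smooth $Y$ on $S^2$ are $O(r^{-2})$. The same is true of $\partial_{x_i}U$: write $\partial_{x_i}=\theta_i\partial_r+r^{-1}(\nabla_{S^2})_i$ and integrate by parts on the sphere. These bounds are uniform in $s$. Since $w_\zeta=\int_0^1\zeta\cdot\nabla_{t,x}u(\cdot+s\zeta)\,ds$, we get $|P_nw_\zeta|\le C_{n,\zeta}(1+r)^{-2}$ in $\Omega$. Hence
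\[
\|P_nw_\zeta\|^2_{1/2}\le C\int_0^\infty\frac{r^2}{(1+r)^4}\int_{-r}^r\frac{dt}{\sqrt{r^2-t^2}}\,dr<\infty .
\]

{\it Step 3.} The constants above depend on $\zeta$. To remove this dependence, let $\chi(x)$ be a smooth radial cut-off, equal to $0$ for $|x|\le R_1$ and to $1$ for $|x|\ge2R_1$. The function $\tilde w=\chi w_\zeta$ has the same limits $W_i$ as $w_\zeta$, and $\|P_n\tilde w\|_{1/2}<\infty$. By \eqref{far},
\[
|\Box\tilde w|\le C_D|x|^{-4}|\tilde w|+|b|,\qquad|\tilde w|\le C_D|x|^{-1},
\]
where $b=2\nabla\chi\cdot\nabla w_\zeta+w_\zeta\Delta\chi$. This term is supported in $|x|\le2R_1$, and $\|b\|_{L^2(\Omega)}\le C_D$ by conservation of energy. Thus \eqref{car} gives $\|\tilde w\|_{1/2}\le C_D$. Moreover,
\[
\|\Box\tilde w\|_{k+2}+\|\Box\tilde w\|_{k+3}\le C_{k,D}(1+\|\tilde w\|_k),\qquad k\ge\tfrac12.
\]
Applying \eqref{exp} successively with indices $1,\dots,j$, we obtain \eqref{Wb}.
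\end{proof}

\begin{prop}\label{P-TW}
There is $\ell\in\R^3$ with $|\ell|<1$ such that $u(t,x)=u(0,x-\ell t)$.
\end{prop}
\begin{proof}
Define $\G_1=\R^4$ and $\G_{j+1}=\{\zeta\in\G_j:W_j[w_\zeta]=0\}$. By Corollary \ref{C-UC}, $W_j[w_\zeta]$ exists for $\zeta\in\G_j$. We prove by induction that $\G_j$ is a linear subspace and that $\Gamma$ lies within a bounded distance of it. Suppose that this holds for $j$.

We have $w_{\zeta+\zeta'}(z)=w_\zeta(z+\zeta')+w_{\zeta'}(z)$, and a fixed translation does not affect the limit $W_j$. Hence the map $\zeta\mapsto W_j[w_\zeta]$ is additive on $\G_j$. By \eqref{Wb} it is bounded on bounded sets, so it is linear. Its kernel $\G_{j+1}$ is thus a subspace. Since $\G_j$ has finite dimension,
\[
\dist(\zeta,\G_{j+1})\le C_j|W_j[w_\zeta]|_*,\qquad\zeta\in\G_j .
\]
Every point of $\Gamma$ is within some fixed distance $D$ of a point $\zeta\in\G_j$, and for such $\zeta$ the right-hand side is bounded by \eqref{Wb}. This completes the induction.

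The decreasing sequence of subspaces $\G_j$ is eventually equal to some $\G$. For $\zeta\in\G$, Corollary \ref{C-UC} gives $w_\zeta=0$ in $\Omega$. So $u(\cdot+\zeta)$ and $u$ have the same data at $t=0$, and they coincide by uniqueness. Finally, $\Gamma$ is within a bounded distance of $\G$. Therefore any limit point $(1,\ell)$ of $(1,x(t)/t)$ as $t\to\infty$ belongs to $\G$, and $|\ell|\le\nu<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The profile $q=u(0)\in\dot H^1$ is locally bounded and solves the elliptic system
\[
-\Delta q+(\ell\cdot\nabla)^2q+f(q)=0.
\]
In particular, $q\in H^2_{loc}$. Multiply by $x\cdot\nabla q$ times a cut-off at radius $R$, and let $R\to\infty$. This gives the Pohozaev identity
\[
\frac12\int\big(|\nabla q|^2-|(\ell\cdot\nabla)q|^2\big)dx+3\int F(q)\,dx=0 .
\]
Since $|\ell|<1$ and $F\ge0$, we get $q=0$. Hence $u=0$, which is not critical. This contradiction shows that $\Lambda(E)<\infty$ for every $E$.
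\end{proof}

\section{The damped equation: well-posedness and dissipativity}\label{s6}

We return to problem \eqref{eq}. The lower order terms will be treated as an external force, in the spirit of \cite{SZ}, and the infinite energy by localization, as in \cite{MSSZ}.

\begin{proof}[Proof of Theorem \ref{T1}]
Absorbing $f(0)$ into $g$, we may assume that $f(0)=0$. Take $\chi\in C_0^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put
\[
F_0=(1-\chi)\big(F+M(1+|a|^2)\big),\qquad f_0=\nabla F_0,\qquad f_1=f-f_0 .
\]
Then $f_0$ satisfies \eqref{class} with a larger constant, while $f_1$ is globally Lipschitz and $f_1(0)=0$.

{\it Step 1: finite energy.} Let $\xi_0\in\E$ and $g\in L^1(0,1;L^2)$. By \eqref{str}, a local solution exists and can be continued as long as its $X$-norm is finite. It solves
\[
\Box u+f_0(u)=H:=g-\gamma\Dt u-u-f_1(u).
\]
The function $y=E_{f_0}(\xi_u)+\frac12\|u\|_{L^2}^2$ satisfies $y'\le Cy+C\|g\|_{L^2}y^{1/2}$. Hence, on the part of $[0,1]$ where $u$ exists, both $y$ and $\|H\|_{L^1L^2}$ are bounded by
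\[
E=Q(\|\xi_0\|_\E+\|g\|_{L^1L^2}).
\]
Put $A=\Lambda(E)$, which is finite by Theorem \ref{T4}. Split the time interval into at most $1+E/\eb_A$ pieces $J$ with $\|H\|_{L^1(J;L^2)}\le\eb_A$. On each piece compare $u$ with the solution of $\Box v+f_0(v)=0$ having the same data at the left endpoint. Lemma \ref{L-loc} gives $\|u\|_{X(J)}\le A+C_A\eb_A$. Thus $u$ exists on $[0,1]$, and \eqref{str} bounds its $L^4(0,1;L^{12})$-norm in terms of $E$.

{\it Step 2: localization.} Let $u_1,u_2$ be Shatah--Struwe solutions with forces $g_1,g_2$. On any ball,
\[
\|f(u_1)-f(u_2)\|_{L^2}\le C(1+\|u_1\|_{L^{12}}^4+\|u_2\|_{L^{12}}^4)\|u_1-u_2\|_{L^6}.
\]
The linear energy estimate in a truncated light cone and Gronwall's inequality give, for $0\le t\le T$ and $B=B^{1+T}_{x_0}$,
\begin{equation}\label{dif}
\|\xi_{u_1-u_2}(t)\|_{\E(B^1_{x_0})}\le C\big(\|\xi_{u_1-u_2}(0)\|_{\E(B)}+\|g_1-g_2\|_{L^1(0,t;L^2(B))}\big).
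\end{equation}
Here $C$ depends only on $T$ and the $L^4(0,T;L^{12}(B))$-norms of $u_1$ and $u_2$. This proves uniqueness and finite speed of propagation.

Now cut off $\xi_0$ and $g$ outside larger and larger balls. By \eqref{dif}, the global solutions provided by Step 1 agree on an exhausting family of cones, so they define a global solution of \eqref{eq}. To obtain \eqref{es}, cut off $\xi_u(t)$ and $g$ between $B^2_{x_0}$ and $B^3_{x_0}$ and apply Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{diss}, for a suitable $C_0$ the function $\Phi(a)=F(a)+\frac12|a|^2+C_0$ satisfies
\[
c(1+|a|^2)\le\Phi(a)\le C(1+|a|^6),\qquad\nabla\Phi(a)\cdot a\ge c|a|^2-C .
\]
With $\phi=\phi_{x_0}$, put
\begin{equation}\label{Ew}
E_{x_0}=\int\phi^2\Big(\tfrac12|\nabla_{t,x}u|^2+\Phi(u)+\kappa u\cdot\Dt u+\tfrac{\kappa\gamma}2|u|^2\Big)dx .
\end{equation}
Multiplying \eqref{eq} by $\phi^2(\Dt u+\kappa u)$, which is legitimate because $\phi f(u)\in L^1_{loc}(L^2)$, we get
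\begin{multline}\label{wid}
E_{x_0}'+\int\phi^2\big((\gamma-\kappa)|\Dt u|^2+\kappa|\nabla u|^2+\kappa\nabla\Phi(u)\cdot u\big)dx\\
=\int\big(\phi^2g-\nabla(\phi^2)\cdot\nabla u\big)\cdot(\Dt u+\kappa u)\,dx .
\end{multline}
Fix $\kappa$ small, and then the parameter $\eb$ of the weight small. With $Z=\int\phi^2(1+|u|^2+|\nabla_{t,x}u|^2)\,dx$ we obtain
\begin{equation}\label{win}
E_{x_0}\sim Z+\int\phi^2\Phi(u)\,dx,\qquad E_{x_0}'+cZ\le C+C\|\phi g\|_{L^2}Z^{1/2}.
\end{equation}
The function $Y(t)=\sup_{x_0}E_{x_0}(t)$ is finite by \eqref{es}, and $\|\xi_u\|_{\E_b}^2\le CY\le C(1+\|\xi_u\|^6_{\E_b})$.

If \eqref{AR} holds, $Z$ may be replaced by $E_{x_0}$ in the differential inequality \eqref{win}. Gronwall's inequality for $E_{x_0}^{1/2}$ then gives
\[
Y(t)^{1/2}\le Y(0)^{1/2}e^{-ct/2}+C\big(1+\|g\|_{L^1_b(\R_+;L^2_b)}\big).
\]

Without \eqref{AR} we argue as follows. For a unit ball $B$ let $b=\int_B(1+|u|^2+|\nabla_{t,x}u|^2)$ and $a=b+\int_B\Phi(u)$. Then $a\le Cb^3$ and $a\le CY$, so $a\le CY^{2/3}b$. Summing over a covering of $\R^3$ with the weight $\phi^2$ gives $E_{x_0}\le CY^{2/3}Z$. Therefore
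\[
E_{x_0}'+cY^{-2/3}E_{x_0}\le C(1+\|\phi g\|^2_{L^2}).
\]
The integral of the right-hand side over a unit interval is at most $G=C(1+\|g\|^2_{L^2_b(\R_+;L^2_b)})\ge1$. In particular, $Y(s)\le Y(t)+G$ for $s\in[t,t+1]$.

Suppose that $Y(t)\ge2G+2$ and $E_{x_0}(t+1)>Y(t)-1$ for some $x_0$. Then $E_{x_0}\ge Y(t)/2$ on $[t,t+1]$, and so
\[
Y(t)-1<E_{x_0}(t+1)\le Y(t)+G-cY(t)^{1/3}.
\]
This forces $Y(t)\le CG^3$. Thus $Y(t+1)\le Y(t)-1$ whenever $Y(t)>CG^3$, and consequently
\[
Y(t)\le(Y(0)-t)_++CG^3\le e^{Y(0)}e^{-t}+CG^3 .
\]

In both cases we have the energy part of \eqref{dis}. The Strichartz part follows from \eqref{es} and the inequality
\[
Q(ae^{-\beta t}+b)\le aQ(2a)e^{-\beta t}+Q(2b),\qquad a\ge0,\ b\ge1.\qedhere
\]
\end{proof}

\section{Attractors and concluding remarks}\label{s7}

From now on the assumptions of Theorem \ref{T3} are in force. Since $f$ is only locally Lipschitz, the fractional bootstrap of \cite{MSSZ} is not available. We prove compactness first and then deduce regularity from it.

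Let $Q$ be the function in \eqref{dis}. We call a solution \emph{$G$-bounded} on a time interval if its force satisfies $\|g\|_{L^2_b}\le G$ and, for all $t$ in that interval,
\[
\|\xi_u(t)\|_{\E_b}+\|u\|_{L^4(t,t+1;L^{12}_b)}\le Q(G)+1 .
\]
For $G=\|g\|_{L^2_b}$, every solution becomes $G$-bounded after a time depending only on $\|\xi_0\|_{\E_b}$. Likewise, every complete trajectory bounded in $\E_b$ is $G$-bounded on $\R$.

\begin{lemma}\label{L-AC}
Let $u_n$ be $G$-bounded solutions on $[-t_n,\infty)$ with forces $g_n$, where $t_n\to\infty$. Then, along a subsequence, $g_n\rightharpoonup g$ in $L^2_{loc}$ and
\[
\xi_{u_n}\to\xi_u\ \text{ in }C_{loc}(\R,\E_{loc}),\qquad u_n\to u\ \text{ in }L^5_{loc}(\R;L^{10}_{loc}),
\]
where $u$ is a $G$-bounded solution on $\R$ with force $g$.
\end{lemma}
\begin{proof}
Along a subsequence, $g_n\rightharpoonup g$, and $u_n\to u$ in $C_{loc}(\R,L^2_{loc})$ and almost everywhere. The limit inherits the bounds and solves \eqref{eq}. As $f(u)\in L^1_{loc}(L^2_{loc})$, it is a Shatah--Struwe solution.

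Choose $K$ so large that $\tilde f(a)=f(a)-f(0)+Ka$ satisfies $\tilde f(a)\cdot a\ge0$. Its potential with $\tilde F(0)=0$ obeys $0\le\tilde F(a)\le C(|a|^2+|a|^6)$. The difference $v_n=u_n-u$ solves $\LL v_n+\tilde f(v_n)=g_n-g+r_n$, where
\begin{align*}
|r_n|&=|Kv_n+f(v_n)-f(0)+f(u)-f(u+v_n)|\\
&\le K|v_n|+C\min\{|u|,|v_n|\}(1+|u|+|v_n|)^4 .
\end{align*}
By dominated convergence and the uniformly local bounds, $\phi r_n\to0$ in $L^1_{loc}(\R;L^2)$, where $\phi=\phi_0$.

Let $E_n$ be the functional \eqref{Ew} for $v_n$, with $\Phi(a)=\tilde F(a)+\frac12|a|^2$ and suitably small $\kappa$ and $\eb$. Since $v_n$ is bounded in $H^1_b$, we have $E_n\sim\int\phi^2(|v_n|^2+|\nabla_{t,x}v_n|^2)\,dx$. Identity \eqref{wid} gives
\[
E_n'+cE_n\le\int\phi^2(g_n-g+r_n)\cdot(\Dt v_n+\kappa v_n)\,dx .
\]
Multiply by $e^{ct}$ and integrate from $-s$ to $t$. The right-hand side tends to zero, locally uniformly in $t$. For the term $(g_n-g)\cdot\Dt v_n$, this follows by integrating by parts in time and using $\phi v_n\to0$ in $C_{loc}(\R,L^2)$. Hence
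\[
\limsup_{n\to\infty}\sup_{|t|\le T}E_n(t)\le Ce^{-c(s-T)}\qquad\text{for every }s>T.
\]
Letting $s\to\infty$ proves the first convergence. The second follows from \eqref{int}.
\end{proof}

\begin{prop}\label{P-reg}
For every $G$ there are $T_G$ and $C_G$ with the following property. If $u$ is $G$-bounded on $[s-T_G,\infty)$ and $w=h^{-1}(u(\cdot+h)-u)$ with $0<h\le1$, then
\begin{equation}\label{dq}
\|\xi_w(t)\|_{\E_b}\le Ce^{-\beta(t-s)/2}\|\xi_w(s)\|_{\E_b}+C_G,\qquad t\ge s,
\end{equation}
where $\beta$ is the constant in \eqref{lin}.
\end{prop}
\begin{proof}
For every $\delta>0$ there are $K$ and $T_G$, depending only on $\delta$ and $G$, such that
\[
\|u\mathbf 1_{\{|u|>K\}}\|_{L^5(t,t+1;L^{10}_b)}\le\delta,\qquad t\ge s.
\]
Indeed, otherwise take counterexamples with $K,T_G\to\infty$ and translate the offending cylinders to the origin. This contradicts the convergence in $L^5_{loc}(L^{10}_{loc})$ given by Lemma \ref{L-AC}.

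We have $\|w(t)\|_{L^2_b}\le Q(G)+1$ and $|\LL w|\le M(1+|u|+|u(\cdot+h)|)^4|w|$. So H\"older's inequality gives
\[
\|\LL w\|_{L^1(t,t+1;L^2_b)}\le C_{K,G}+C\delta^4[w]_t,\qquad t\ge s .
\]
Insert this into \eqref{lin} and fix $\delta$ small. The discrete Gronwall inequality yields \eqref{dq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $G=\|g\|_{L^2_b}$, and let $\mathcal A$ be the set of values at $t=0$ of all complete trajectories bounded in $\E_b$. This set is strictly invariant and bounded in $\E_b$. Lemma \ref{L-AC} with $g_n=g$ shows that it is compact in $\E_{loc}$. It also shows that $S(t_n)\xi_n$ has a subsequence converging in $\E_{loc}$ to a point of $\mathcal A$ whenever $\xi_n$ is bounded in $\E_b$ and $t_n\to\infty$. So $\mathcal A$ is the attractor.

{\it Step 1: an elliptic estimate.} Suppose that $u\in H^1_b$ and $(1-\Delta)u+f(u)=H\in L^2_b$. By \eqref{diss}, $(f(u)+u)\cdot u\ge-C$. Kato's inequality for $m=\sqrt{1+|u|^2}$ then gives
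\[
(1-\Delta)m\le m+|H|+C.
\]
The operator $(1-\Delta)^{-1}$ preserves positivity and maps $L^2_b$ into $H^2_b\subset L^\infty$. Hence $u$ and $f(u)$ are bounded, and
\[
\|u\|_{H^2_b}\le Q(\|u\|_{L^2_b}+\|H\|_{L^2_b}).
\]
For solutions of \eqref{eq} we apply this with $H=g-\Dt^2u-\gamma\Dt u$. It follows that a bound for $\|\xi_w\|_{\E_b}$ which is uniform in $h$ implies a bound for $\|\xi_u\|_{\E^1_b}$.

{\it Step 2: the attractor.} For a complete bounded trajectory, $\|\xi_w(s)\|_{\E_b}\le C/h$ for all $s$. Letting $s\to-\infty$ in \eqref{dq}, we get $\|\xi_w(t)\|_{\E_b}\le C_G$. By Step 1, $\mathcal A$ is bounded in $\E^1_b$.

{\it Step 3: smooth data.} Let $\xi_0\in\E^1_b$ and $R=\|\xi_0\|_{\E^1_b}+G$. Let $\theta$ solve $\LL\theta=g$ with $\xi_\theta(0)=\xi_0$. Then $\Dt\theta$ solves the homogeneous linear equation with data in $\E_b$. Hence, on $[0,1]$, $\xi_\theta$ is Lipschitz in time with values in $\E_b$, and $\theta$ is bounded in $H^2_b\subset L^\infty$. Since $\theta$ solves \eqref{eq} with the force $g+f(\theta)$, estimate \eqref{dif} gives
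\[
\|\xi_u(h)-\xi_\theta(h)\|_{\E_b}\le Q(R)h .
\]
Thus $\|\xi_w(0)\|_{\E_b}\le Q(R)$, uniformly in $h$. By \eqref{dif} and \eqref{dis}, a bound of this form persists up to a time $s=s(R)$ from which \eqref{dq} applies.

Together with Step 1, this shows that $\|\xi_u(t)\|_{\E^1_b}\le Q_1(R)$ for all $t\ge0$, and that $\|\xi_u(t)\|_{\E^1_b}\le Q_2(G)$ for $t\ge T(R)$, with non-decreasing $Q_1$, $Q_2$ and $T$. Considering separately the cases $\|\xi_0\|_{\E^1_b}\le G$ and $\|\xi_0\|_{\E^1_b}>G$, we obtain \eqref{dis1}.
\end{proof}

\begin{rem}\label{sharp}
The hypotheses are sharp in the following sense. For $F(a)=-(1+|a|^2)^{1+\eb}$ and $g=0$, large spatially homogeneous solutions blow up in finite time. So the exponent in \eqref{below} cannot be raised. For $f(a)=-a$ and $g=0$, every constant is an equilibrium. So the inequality in \eqref{diss} must be strict.

As for the growth rate, let $\gamma=0$, $g=0$ and let $f$ be smooth. Estimate \eqref{dif}, applied to $u$ and its spatial translates, propagates $H^2_{loc}\times H^1_{loc}$-regularity. Solutions with smooth data therefore stay locally bounded, and hence smooth. In particular, $\Box u+\nabla F(u)=0$ is globally regular for every smooth $F\ge0$ satisfying \eqref{growth}. In contrast, for every $p>5$, Tao \cite{Tao2} constructed a smooth positive potential on $\R^{40}$, homogeneous of degree $p+1$ outside the unit ball, for which a solution with smooth data blows up in finite time.
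\end{rem}

\begin{rem}
Periodic functions belong to the uniformly local spaces, so the results apply to the torus as well. Since Theorem \ref{T4} is proved by contradiction, we obtain no explicit form of the function $Q$. We do not know whether Theorem \ref{T2} holds for $p=1$ without \eqref{AR}. Bounded domains and scalar equations of superquintic growth are not covered by our argument.
\end{rem}

\end{document}
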